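\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Milnor $K$-theory and diagonal forms of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study which diagonal equations of odd prime degree $p$ force a symbol in Milnor $K$-theory modulo $p$ to vanish.
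When each entry of the symbol satisfies its own equation of a fixed shape in $m$ variables, we obtain the exact answer: symbols of length $m-1$ vanish, and symbols of length $m-2$ need not.
Consequently, for the $d$-dimensional quotient of a complex Fermat hypersurface of degree $p$ by a free diagonal action of $\mu_p$, the $k$-th external power of the class of the covering is generically nonzero if and only if $k\leq d$.
We also lower the slope in the Krashen--Matzri bound for the cohomological dimension of $C_r$ fields, and show that no choice of diagonal form removes the factor $\log p$ from their argument.
Serre's question whether $C_r$ fields have cohomological dimension at most $r$ is not settled here.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{section:introduction}

If a Pfister form is isotropic, then the corresponding symbol vanishes in Milnor $K$-theory modulo $2$.
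Recall that a field is $C_r$ if every form of degree $d$ in more than $d^r$ variables over it is isotropic.
Pfister forms and the Milnor conjecture show that such a field has cohomological $2$-dimension at most $r$.
Serre asked whether the same bound holds at every prime \cite[II.4.5]{serre}.
For $r\leq 2$ it does, by the theory of reduced norms.
For $r\geq 2$ and an odd prime $p$, Krashen and Matzri \cite{km} prove
\begin{equation}
\label{equation:km}
\cd_p(F)\leq \lceil (r-2)\log_2p+1\rceil .
\end{equation}
They start from the reduced norm of a cyclic algebra and double the number of variables with each further entry of the symbol.
This leads to the problem considered in this paper: which diagonal equations of degree $p$ force a symbol to vanish modulo $p$?

\vspace{0.1in}

We solve this problem when every entry of the symbol satisfies a separate equation of a given shape.
Let $c_1,\dots,c_m$ be integers which are distinct modulo $p$, and suppose that the forms
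\begin{equation}
\label{equation:separate}
a_j^{c_1}x_1^p+\dots+a_j^{c_m}x_m^p,\qquad 1\leq j\leq n,
\end{equation}
are isotropic over a field of characteristic different from $p$.
We show that
\[
\{a_1,\dots,a_n\}\equiv 0 \bmod p\qquad\text{if } n\geq m-1 .
\]
For every $n\leq m-2$ there is a counterexample in characteristic zero (Theorems~\ref{thm:vanishing} and~\ref{thm:sharp}).
For $m=p=3$ the vanishing is an instance of the classical isotropy of Kummer images for elliptic curves.
To our knowledge the general case is new.

The result has a geometric form.
Let $X$ be the quotient of the complex Fermat hypersurface of degree $p$ in $\P^{m-1}$ by the action of $\mu_p$ with weights $c_i$, and let $\theta\in H^1(X,\mu_p)$ be the class of the covering.
Then $\theta\times\dots\times\theta\in H^k(X^k,\mu_p^{\otimes k})$ vanishes on a dense open subset if and only if $k>\dim X$ (Theorem~\ref{thm:godeaux}).
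The closest earlier results are nonvanishing theorems.
Gabber \cite[Appendix]{ct} treats external products on very general products of curves by degeneration, and Bloch--Esnault \cite{be} use good ordinary reduction at $p$.
Here all the factors are the same fixed variety, so there are no parameters to vary, and the product does vanish from a certain point on.

\vspace{0.1in}

For a single equation involving all the entries, we determine the order of growth.
Let $D_p(n)$ be the largest number of variables of a diagonal form of degree $p$ over $\C(t_1,\dots,t_n)$ whose isotropy over a field extension always forces $\{t_1,\dots,t_n\}$ to vanish modulo $p$.
Doubling gives $D_p(n)\geq 2^n$, and the analogy with Pfister forms would suggest $p^n$.
We prove that
\[
9^a2^b\leq D_p(n)\leq \binom{2n}{n}\qquad\text{for } n=3a+b,\quad a,b\geq 0,
\]
at every odd prime (Theorem~\ref{thm:growth}).
The lower bound shows that a $C_r$ field of characteristic different from $p$ satisfies
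\[
\cd_p(F)\leq \tfrac32(r-2)\log_3p+4 .
\]
Since $\frac32\log_3p=(0.946\ldots)\log_2p$, this lowers the slope in \eqref{equation:km} for every odd prime.
Some values of the more precise bound in Theorem~\ref{thm:cd} are given in the table
\begin{center}
\begin{tabular}{l|cccc}
\toprule
$(r,p)$ & $(3,17)$ & $(3,67)$ & $(4,17)$ & $(6,5)$\\
\midrule
bound \eqref{equation:km} & $6$ & $8$ & $10$ & $11$\\
Theorem~\ref{thm:cd} & $5$ & $7$ & $9$ & $10$\\
\bottomrule
\end{tabular}
\end{center}
This falls well short of answering Serre's question.
The upper bound on $D_p(n)$ shows that the method cannot answer it: no diagonal form, used in place of repeated doubling, can give a slope below $\frac12\log_2p$.

The two bounds on $D_p(n)$ have counterparts in the theory of zero sums in $(\Z/p)^n$.
Nine points in dimension three underlie Elsholtz's lower bound for the Erd\H{o}s--Ginzburg--Ziv constant \cite{elsholtz}, and Zakharov \cite{zakharov} obtains an upper bound of order $4^n$ by the polynomial method.
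Our proofs do not depend on these results.

\subsubsection*{Outline of the paper}

Section~\ref{section:residues} recalls residues and specializations, and proves a lemma which moves a solution of a diagonal equation into general position.
\vspace{0.1in}

Section~\ref{section:determinants} contains the main computation.
We evaluate the determinant of a matrix whose entries agree, up to $p$-th powers, with those of a generalized Vandermonde matrix, after multiplication by a suitable symbol.
The vanishing theorem follows.
\vspace{0.1in}

In Section~\ref{section:padic}, we construct a nonzero symbol over a field of mixed characteristic whose entries satisfy many diagonal equations.
All the sharpness statements come from this example.
\vspace{0.1in}

Section~\ref{section:godeaux} applies these results to powers of Godeaux--Serre varieties.
In Section~\ref{section:cd}, we bound $D_p(n)$ and the cohomological dimension of $C_r$ fields.

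\subsubsection*{Notation}

Throughout, $p$ is an odd prime.
Fields have characteristic different from $p$, except for the residue fields in Section~\ref{section:padic}.
We write $k_n(F)=K_n^M(F)/p$, and $\{a\}\in k_1(F)$ for the class of $a\in F^\times$.
Since $p$ is odd, we have $\{-1\}=0$, the ring $k_*(F)$ is alternating, and $\{a,1+a\}=0$ for $a\neq 0,-1$.
A form is isotropic if it has a nontrivial zero.
We use the same letter for a class and for its restriction to a field extension.

\section{Residues and general position}
\label{section:residues}

Let $F$ be a discretely valued field with uniformizer $\pi$ and residue field $\kappa$.
There are a residue map $\partial\colon k_n(F)\to k_{n-1}(\kappa)$ and a ring homomorphism $s_\pi\colon k_*(F)\to k_*(\kappa)$, called specialization.
The map $\partial$ vanishes on symbols of units, and for units $u,u_2,\dots,u_n$ one has
\[
\partial\{\pi,u_2,\dots,u_n\}=\{\bar u_2,\dots,\bar u_n\},\qquad s_\pi\{\pi^iu\}=\{\bar u\}.
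\]
We use the following standard facts; see \cite[Section 2]{milnor} and \cite[Chapter 7]{gs}.
\begin{enumerate}
\item[(K1)] If $\eta$ is a linear combination of symbols of units with $s_\pi(\eta)=0$, then $\partial$ and $s_\pi$ vanish on every multiple of $\eta$.
\item[(K2)] An element of $k_n(F(T))$ whose residues at all closed points of $\A^1_F$ vanish comes from $k_n(F)$.
\item[(K3)] Restriction $k_*(F)\to k_*(L)$ is injective if $L/F$ is finite of degree prime to $p$, or if $L=F(\!(\epsilon)\!)$.
\end{enumerate}
We call an element as in (K2) constant.
Its specialization at a closed point of $\P^1_F$ is its restriction to the residue field of that point.

\begin{lemma}
\label{lem:perturb}
Let $z_1,\dots,z_m\in F^\times$, and let $u_1,\dots,u_m\in F$ be elements, not all zero, with $\sum z_iu_i=0$.
Put $L=F(\!(\epsilon)\!)$.
Consider the solutions $(u_i')\in(L^\times)^m$ of $\sum z_iu_i'=0$ such that $u_i'/u_i$ is a $p$-th power whenever $u_i\neq0$, and $u_i'$ is a $p$-th power whenever $u_i=0$.
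These solutions are Zariski dense in the hyperplane $\sum z_iu_i'=0$ over $L$.
\end{lemma}

\begin{proof}
We may assume $u_1\neq0$.
The group $U=1+\epsilon F[\![\epsilon]\!]$ is infinite and consists of $p$-th powers.
For $i\geq 2$, choose $u_i'$ arbitrarily in $u_iU$ if $u_i\neq0$, and in $\epsilon^pU$ if $u_i=0$.
These choices are Zariski dense in $\A^{m-1}_L$.
The equation determines $u_1'$, and $u_1'\in u_1U$.
\end{proof}

\section{Determinants in Milnor $K$-theory}
\label{section:determinants}

For $k\geq1$ and $\theta_1,\dots,\theta_k\in k_1(F)$, set
\[
\Theta=\theta_1\cdots\theta_k\in k_k(F),\qquad
\Delta=(\theta_2-\theta_1)\cdots(\theta_k-\theta_1)\in k_{k-1}(F).
\]
Thus $\Delta=1$ when $k=1$.
For $k\geq2$, let $\Theta_j$ and $\Delta_j$ be the corresponding classes of the sequence with $\theta_j$ omitted.

\begin{lemma}
\label{lem:koszul}
We have $\theta_j\Delta=\Theta$ for all $j$.
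If $k\geq2$, then $\Delta$ is a multiple of each $\Delta_j$, and
\[
\sum_{j=1}^k(-1)^{j-1}\Theta_j=\Delta,\qquad \sum_{j=1}^k(-1)^{j-1}\Delta_j=0.
\]
\end{lemma}

\begin{proof}
It suffices to work in the exterior algebra over $\Z$ on the letters $\theta_j$.
Let $d$ be the graded derivation with $d\theta_j=1$.
Since $\Theta=\theta_1\Delta$ and $d\Delta=0$, we have $d\Theta=\Delta$.
This is the first displayed identity, and applying $d$ to it gives the second.
Applying $d$ to $\theta_j\Theta=0$ gives $\theta_j\Delta=\Theta$.
Finally, $\Delta=\Delta_k(\theta_k-\theta_1)$, and a permutation of the $\theta_j$ changes $\Delta=d\Theta$ only by a sign.
\end{proof}

\begin{proposition}
\label{prop:determinant}
Let $c_1,\dots,c_k$ be integers which are distinct modulo $p$.
Let $Z=(z_{ji})$ be a $k\times k$ matrix with entries in $F^\times$ such that
\[
\{z_{ji}\}=\lambda_i+c_i\theta_j
\]
for some $\lambda_1,\dots,\lambda_k,\theta_1,\dots,\theta_k\in k_1(F)$.
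Put $\lambda=\sum\lambda_i$ and $c=\sum c_i$.
\begin{enumerate}
\item If $\det Z=0$, then $\Delta=0$.
\item If $\det Z\neq0$, then $(\{\det Z\}-\lambda)\,\Delta=c\,\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both statements for all fields by induction on $k$.
For $k=1$, the first is vacuous and the second is the hypothesis.
Let $k\geq2$, and let $M_{ji}$ be the minor obtained by deleting row $j$ and column $i$.
By induction, $M_{ji}=0$ implies $\Delta_j=0$, while $M_{ji}\neq0$ implies
\begin{equation}
\label{equation:minor}
(\{M_{ji}\}-\lambda+\lambda_i)\,\Delta_j=(c-c_i)\,\Theta_j .
\end{equation}

Suppose that $\det Z=0$.
If some $M_{ji}$ vanishes, then $\Delta=0$ by Lemma~\ref{lem:koszul}.
Otherwise the adjugate of $Z$ has rank one and no zero entry.
Since $\{-1\}=0$, the class $w=\{M_{j1}/M_{j2}\}$ is then independent of $j$.
Subtracting the cases $i=1$ and $i=2$ of \eqref{equation:minor} gives
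\[
(w+\lambda_1-\lambda_2)\,\Delta_j=(c_2-c_1)\,\Theta_j .
\]
By Lemma~\ref{lem:koszul}, the alternating sum over $j$ reads $0=(c_2-c_1)\Delta$.
This proves the first statement in size $k$, over every field.

Now suppose that $\det Z\neq0$.
Let $Z(T)$ be the matrix over $F(T)$ obtained by replacing the last row of $Z$ with $(z_{ki}T^{c_i})_i$.
It satisfies the hypothesis with $\theta_k$ replaced by $\theta_k+\{T\}$.
Put $\tau=\theta_k+\{T\}-\theta_1$.
Since $\Theta_k\theta_1=0$, the classes attached to $Z(T)$ are
\[
\Delta(T)=\Delta_k\tau,\qquad \Theta(T)=\Theta_k\tau .
\]
The determinant
\[
D(T)=\det Z(T)=\sum_i\pm z_{ki}M_{ki}T^{c_i}
\]
is a Laurent polynomial with $D(1)\neq0$.
We claim that
\[
\xi=(\{D(T)\}-\lambda)\,\Delta(T)-c\,\Theta(T)\in k_k(F(T))
\]
is zero.
Specialization at $T=1$ then yields the second statement.

At a closed point $x\neq0$ of $\A^1_F$, the residue of $\xi$ is $v_x(D)\Delta(x)$.
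If $v_x(D)\neq0$, then $Z(x)$ is a singular matrix with entries in $F(x)^\times$.
Hence $\Delta(x)=0$ by the first statement, and the residue vanishes in all cases.

To treat the origin, choose $i$ with $M_{ki}\neq0$ and $c_i$ as small as possible.
Then $D(T)=\pm z_{ki}M_{ki}T^{c_i}u(T)$, where $u$ is a polynomial with $u(0)=1$.
Therefore
\[
\{D(T)\}-\lambda=\{u\}+c_i(\theta_k+\{T\})+(\{M_{ki}\}-\lambda+\lambda_i).
\]
Multiply this equation on the right by $\Delta(T)$.
The second summand gives $c_i\Theta(T)$ by Lemma~\ref{lem:koszul}.
The third gives $(c-c_i)\Theta(T)$ by \eqref{equation:minor}.
It follows that $\xi=\{u\}\Delta(T)$.
By (K1), both the residue and the specialization of $\xi$ at the origin vanish.
Thus $\xi$ is constant by (K2), and the constant is zero.
\end{proof}

\begin{theorem}
\label{thm:vanishing}
Let $m\geq2$, let $c_1,\dots,c_m$ be integers which are distinct modulo $p$, and let $b_1,\dots,b_m\in F^\times$.
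Suppose that $a_0,\dots,a_{m-1}\in F^\times$ are such that each of the forms
\[
b_1a_j^{c_1}x_1^p+\dots+b_ma_j^{c_m}x_m^p,\qquad 0\leq j\leq m-1,
\]
is isotropic over $F$.
Then $\{a_1/a_0,\dots,a_{m-1}/a_0\}=0$ in $k_{m-1}(F)$.

In particular, if the forms \eqref{equation:separate} are isotropic and $n\geq m-1$, then $\{a_1,\dots,a_n\}=0$ in $k_n(F)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:perturb} and (K3), we may replace $F$ with $F(\!(\epsilon)\!)$ and assume that the $j$-th form has a zero $(x_{j1},\dots,x_{jm})$ with all coordinates nonzero.
The $m\times m$ matrix with entries $b_ia_j^{c_i}x_{ji}^p$ has row sums zero, so it is singular.
Apply the first part of Proposition~\ref{prop:determinant} with $\lambda_i=\{b_i\}$ and the sequence $\{a_0\},\dots,\{a_{m-1}\}$.

For the last assertion take $b_i=1$ and $a_0=1$.
The form $\sum x_i^p$ has the zero $(1,-1,0,\dots,0)$.
\end{proof}

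\begin{example}
For $m=3$ and $(c_1,c_2,c_3)=(0,1,2)$, the theorem says that $\{a,b\}=0$ as soon as $x^p+ay^p+a^2z^p$ and $x^p+by^p+b^2z^p$ are isotropic.
At the other extreme, if $\sum_{i=0}^{p-1}a^ix_i^p$ is isotropic for every $a\in F^\times$, then $k_{p-1}(F)=0$.
\end{example}

\section{Symbols over fields of mixed characteristic}
\label{section:padic}

As in the work of Bloch--Esnault \cite{be}, we detect symbols by differential forms in characteristic $p$.
Let $K'$ be a complete discretely valued field of characteristic zero, with uniformizer $\pi$, residue field $\kappa$ of characteristic $p$, and absolute ramification index $e$.
For $l\geq1$, let $U^l\subset k_n(K')$ be the subgroup generated by the symbols $\{1+w,y_2,\dots,y_n\}$ with $w\equiv0\bmod\pi^l$ and $y_i\in K'^\times$.
We need the following part of \cite[Corollary 1.4.1, Theorem 5.12]{bk}.

\begin{theorem}[\cite{bk}]
\label{thm:bk}
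Suppose that $0<l<ep/(p-1)$ and that $p$ divides $l$.
The rule
\[
\bar x\dlog\bar y_2\wedge\dots\wedge\dlog\bar y_n\longmapsto\{1+\pi^lx,y_2,\dots,y_n\}
\]
induces an injection $\Omega^{n-1}_\kappa/Z^{n-1}_\kappa\to U^l/U^{l+1}$, where $Z^{n-1}_\kappa$ denotes the closed forms.
\end{theorem}

Fix $n\geq1$, and normalize the valuation $v$ of $\Qpbar$ by $v(p)=1$.
Choose $\varpi\in\Qpbar$ with
\begin{equation}
\label{equation:varpi}
n\,v(\varpi)<\frac{p}{p-1}<(n+1)\,v(\varpi).
\end{equation}
For a finite extension $E\subset\Qpbar$ of $\Q_p$, let $K_E$ be the completion of $E(y_1,\dots,y_n)$ for the Gauss valuation.
Define
\[
K=\bigcup_EK_E,\qquad a_j=1-\varpi y_j\in K^\times .
\]
Every element of $\Qpbar$ is a $p$-th power in $K$.
So is $1+w$ whenever $v(w)>p/(p-1)$, by convergence of the binomial series.

\begin{proposition}
\label{prop:nonzero}
The symbol $\{a_1,\dots,a_n\}$ is nonzero in $k_n(K)$.
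\end{proposition}

\begin{proof}
Milnor $K$-theory commutes with filtered colimits.
It therefore suffices to work over $K_E$, where $E$ contains a $p$-th root of $\varpi$.
Let $\pi$ be a uniformizer of $E$, and let $l$ be the $\pi$-adic valuation of $\varpi$.
Then $p$ divides $l$, and $nl<ep/(p-1)$ by \eqref{equation:varpi}.

For nonzero $u,w$ in the maximal ideal, the Steinberg relation for $(1-uw)/(1-u)$ gives the standard identity
\begin{equation}
\label{equation:product}
\{1-u,1-w\}=\Bigl\{1-uw,\ -u\,\frac{1-w}{1-u}\Bigr\}.
\end{equation}
It shows that $U^i\cdot U^j\subset U^{i+j}$.
Since $(1-w)/(1-u)\equiv1\bmod\pi$, it then shows that
\[
\{1-w,1-u\}\equiv-\{1-uw,u\}\bmod U^{i+1},
\]
where $i$ is the $\pi$-adic valuation of $uw$.
We have $\{\varpi y_j\}=\{y_j\}$, so induction on the number of entries yields
\[
\{a_1,\dots,a_n\}\equiv\pm\{1-\varpi^ny_1\cdots y_n,\ y_2,\dots,y_n\}\bmod U^{nl+1}.
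\]
The right hand side corresponds in Theorem~\ref{thm:bk} to the form
\[
\beta\,y_1\cdots y_n\dlog y_2\wedge\dots\wedge\dlog y_n,
\]
where $\beta$ is a nonzero element of the residue field of $E$.
The differential of this form is $\beta\,dy_1\wedge\dots\wedge dy_n\neq0$.
Hence the symbol is nonzero.
\end{proof}

For $I=(i_1,\dots,i_n)\in\Z^n$ we write $a^I=a_1^{i_1}\cdots a_n^{i_n}$, and similarly $T^I$.

\begin{lemma}
\label{lem:isotropic}
Let $I_1,\dots,I_N\in\Z^n$.
Suppose that there are $\gamma_1,\dots,\gamma_N\in\Qpbar$, not all zero, such that $P(T)=\sum\gamma_\nu T^{I_\nu}$ vanishes to order at least $n+1$ at $(1,\dots,1)$.
Then the form $\sum a^{I_\nu}x_\nu^p$ is isotropic over $K$.
\end{lemma}

\begin{proof}
After scaling and reordering, all $\gamma_\nu$ are integral and $\gamma_1=1$.
The expansion of $P$ in the variables $1-T_j$ has integral coefficients and no terms of degree at most $n$.
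By \eqref{equation:varpi},
\[
v(P(a))\geq(n+1)v(\varpi)>p/(p-1).
\]
Thus $1-a^{-I_1}P(a)=x_1^p$ for some $x_1\in K^\times$.
For $\nu\geq2$, choose $x_\nu\in\Qpbar$ with $x_\nu^p=\gamma_\nu$.
Then $\sum a^{I_\nu}x_\nu^p=P(a)-P(a)=0$.
\end{proof}

\begin{theorem}
\label{thm:sharp}
For every $n\geq1$ there are a field $K\supset\C$ and elements $a_1,\dots,a_n\in K^\times$ with the following properties.
\begin{enumerate}
\item The symbol $\{a_1,\dots,a_n\}$ is nonzero in $k_n(K)$.
\item If $m\geq n+2$, the forms \eqref{equation:separate} are isotropic over $K$ for all integers $c_1,\dots,c_m$.
\item If $N>\binom{2n}{n}$, the form $\sum_{\nu=1}^Na^{I_\nu}x_\nu^p$ is isotropic over $K$ for all $I_1,\dots,I_N\in\Z^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose an isomorphism of fields $\C\cong\Qpbar$, and take $K$ and $a_j$ as above.
The first property is Proposition~\ref{prop:nonzero}.
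Vanishing to order $n+1$ at a point imposes $n+1$ linear conditions on Laurent polynomials in one variable, and $\binom{2n}{n}$ linear conditions on Laurent polynomials in $n$ variables.
The other two properties thus follow from Lemma~\ref{lem:isotropic}.
\end{proof}

\section{Powers of Godeaux--Serre varieties}
\label{section:godeaux}

Let $3\leq m\leq p$, and let $Y\subset\P^{m-1}_\C$ be the hypersurface $x_1^p+\dots+x_m^p=0$.
Let $\mu_p$ act on the coordinates with weights $c_1,\dots,c_m$ which are distinct modulo $p$.
The only fixed points in $\P^{m-1}$ are the coordinate points, so the action on $Y$ is free.
Hence $X=Y/\mu_p$ is a smooth connected projective variety of dimension $m-2$.
We denote by $\theta\in H^1(X,\mu_p)$ the class of the torsor $Y\to X$.
It is nonzero because $Y$ is connected.
By the K\"unneth formula, the external power
\[
\theta^{\times k}\in H^k(X^k,\mu_p^{\otimes k})
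\]
is nonzero for every $k\geq1$.

\begin{lemma}
\label{lem:twist}
Let $L\supset\C$ be a field and let $a\in L^\times$.
There is a point $x\in X(L)$ at which $\theta$ restricts to the Kummer class of $a$ if and only if $\sum a^{c_i}x_i^p$ is isotropic over $L$.
\end{lemma}

\begin{proof}
Such a point exists if and only if the twist of $Y$ by the torsor $\Spec L[w]/(w^p-a)$ has an $L$-point.
The substitution $x_i\mapsto w^{c_i}x_i$ identifies this twist with the hypersurface $\sum a^{c_i}x_i^p=0$.
\end{proof}

\begin{theorem}
\label{thm:godeaux}
The class $\theta^{\times k}$ vanishes at the generic point of $X^k$ if and only if $k>\dim X$.
\end{theorem}

\begin{proof}
Let $L$ be the function field of $X^k$.
The $j$-th projection pulls $\theta$ back to the Kummer class of some $a_j\in L^\times$, and $\theta^{\times k}$ restricts to the image of $\{a_1,\dots,a_k\}$ under the Galois symbol.
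The forms \eqref{equation:separate} are isotropic over $L$ by Lemma~\ref{lem:twist}.
If $k\geq m-1$, the symbol vanishes by Theorem~\ref{thm:vanishing}.

If $k\leq m-2$, take $K$ and $a_1,\dots,a_k$ from Theorem~\ref{thm:sharp}.
Lemma~\ref{lem:twist} gives a $K$-point of $X^k$ at which $\theta^{\times k}$ restricts to the image of $\{a_1,\dots,a_k\}$.
This image is nonzero, since the Galois symbol $k_k(K)\to H^k(K,\mu_p^{\otimes k})$ is bijective \cite{voevodsky}.
By \cite{bo}, the \'etale cohomology of a local ring of a smooth variety injects into that of the function field.
A class which vanishes at the generic point therefore vanishes at every field-valued point.
It follows that $\theta^{\times k}$ is generically nonzero.
\end{proof}

\begin{example}
For $p=5$ and weights $(1,2,3,4)$, the variety $X$ is the classical Godeaux surface.
The class $\theta\times\theta$ is nonzero in the Brauer group of $X^2$, whereas $\theta\times\theta\times\theta$ is supported on a divisor in $X^3$.
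For the Fermat quintic threefold with weights $(0,1,2,3,4)$, the third external power is a nonzero unramified class and the fourth is supported on a divisor.
\end{example}

\section{The cohomological dimension of $C_r$ fields}
\label{section:cd}

\begin{defn}
A form $f$ of degree $p$ over $F$ splits a class $\gamma\in k_n(F)$ if $\gamma$ vanishes over every field extension of $F$ over which $f$ is isotropic.
\end{defn}

We write $\langle g_1,\dots,g_N\rangle\otimes f$ for the form $\sum g_\nu f(x_\nu)$, where the $x_\nu$ are disjoint sets of variables.
The second part of the next lemma is the doubling step behind \eqref{equation:km}; we include a proof.

\begin{lemma}
\label{lem:values}
Suppose that $f$ splits $\gamma$ and represents $1$.
\begin{enumerate}
\item If $L/F$ is a field extension and $u\in L^\times$ is a value of $f$ over $L$, then $\gamma\cdot\{u\}=0$.
\item For $t\in F^\times$, the form $\langle1,t\rangle\otimes f$ splits $\gamma\cdot\{t\}$.
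\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(e)=1$ and $f(x)=u$.
If $x$ is a multiple of $e$, then $u$ is a $p$-th power.
Otherwise consider the monic polynomial $g(T)=f(x+Te)$.
The form $f$ is isotropic over the residue field of every zero of $g$.
Hence $\gamma\cdot\{g\}$ has no residues on $\A^1_L$, and it is constant by (K2).
Its specialization at infinity with respect to $1/T$ is zero.
Its specialization at the origin is $\gamma\cdot\{u\}$.
This proves the first statement.

For the second, suppose that $f(x)+tf(y)=0$ over $L$ with $(x,y)\neq0$.
We may assume that $f$ is anisotropic over $L$.
Then $t=-f(x)/f(y)$, and the first statement applies.
\end{proof}

\begin{lemma}
\label{lem:square}
Let $\gamma\in k_n(L)$, and let $u_0,\dots,u_3,y,z\in L^\times$ satisfy $\gamma\cdot\{u_i\}=0$ for all $i$ and
\[
u_0+u_1y+z(u_2+u_3y)=0 .
\]
Then $\gamma\cdot\{y,z\}=0$.
\end{lemma}

\begin{proof}
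If $u_0+u_1y=0$, then already $\gamma\cdot\{y\}=0$.
Otherwise $u_2+u_3y$ is also nonzero, and
\[
\gamma\cdot\{y,u_0+u_1y\}=\gamma\cdot\{u_1y/u_0,\,1+u_1y/u_0\}=0 .
\]
In the same way $\gamma\cdot\{y,u_2+u_3y\}=0$.
Subtracting gives the result.
\end{proof}

Three doubling steps multiply the number of variables by eight.
The next proposition gains a factor of nine from the same number of entries.

\begin{proposition}
\label{prop:nine}
Suppose that $f$ splits $\gamma$ and represents $1$.
For $s,t_1,t_2\in F^\times$, the form
\[
\langle1,t_1,t_2\rangle\otimes\langle1,st_1,s^2t_2\rangle\otimes f
\]
splits $\gamma\cdot\{s,t_1,t_2\}$.
\end{proposition}

\begin{proof}
Let $L$ be a field over which the displayed form is isotropic.
We may assume that $f$ is anisotropic over $L$.
Then there are values $u_{ij}\in L$ of $f$, not all zero, such that the quadratic form
\[
Q(X_0,X_1,X_2)=\sum_{i,j=0}^2u_{ij}s^jX_iX_j
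\]
vanishes at $t=(1:t_1:t_2)$.
By Lemma~\ref{lem:values}, we have $\gamma\cdot\{u_{ij}\}=0$ whenever $u_{ij}\neq0$.

The assignment $(u_{ij})\mapsto Q$ is a linear surjection onto the space of ternary quadratic forms.
A general conic through $t$ is smooth and avoids the three coordinate points.
By Lemma~\ref{lem:perturb} and (K3), after replacing $L$ with $L(\!(\epsilon)\!)$ we may therefore assume that the conic $C=\{Q=0\}$ has these two properties, that all $u_{ij}$ are nonzero, and that $\gamma\cdot\{u_{ij}\}=0$ for all $i,j$.
Since $t\in C(L)$, the conic is isomorphic to $\P^1_L$.
Consider
\[
\xi=\gamma\cdot\{s,X_1/X_0,X_2/X_0\}\in k_*(L(C)).
\]
It has no residues away from the coordinate lines.

Let $x$ be a closed point of $C$ on the line $X_l=0$, and let $i<j$ be the other two indices.
The function $X_j/X_i$ is a unit at $x$; let $y\in L(x)^\times$ be its value.
Dividing $Q$ by $s^iX_i^2$ and evaluating at $x$ gives
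\[
u_{ii}+u_{ji}y+s^{j-i}y\,(u_{ij}+u_{jj}y)=0 .
\]
Lemma~\ref{lem:square} shows that $(j-i)\,\gamma\cdot\{y,s\}=0$.
As $j-i\in\{1,2\}$ and $p$ is odd, we obtain $\gamma\cdot\{s,y\}=0$ over $L(x)$.
On the other hand,
\[
\xi=\pm\gamma\cdot\{s,X_j/X_i,X_l/X_i\}.
\]
By (K1), the residue and the specialization of $\xi$ at $x$ both vanish.

It follows from (K2) that $\xi$ is constant.
The constant vanishes over $L(x)$, which has degree at most two over $L$, so it is zero by (K3).
Specializing $\xi$ at $t$ gives $\gamma\cdot\{s,t_1,t_2\}=0$.
\end{proof}

\begin{theorem}
\label{thm:growth}
For all integers $a,b\geq0$ with $n=3a+b\geq1$ we have
\[
9^a2^b\leq D_p(n)\leq\binom{2n}{n}.
\]
\end{theorem}

\begin{proof}
The form $x^p$ is never isotropic, so it splits $1\in k_0(F)$.
Starting from it, apply Proposition~\ref{prop:nine} $a$ times and the second part of Lemma~\ref{lem:values} $b$ times.
All the resulting forms are diagonal and represent $1$.
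This proves the lower bound.

Let $f=\sum_{\nu=1}^Ng_\nu x_\nu^p$ be a form over $\C(t_1,\dots,t_n)$ which splits $\{t_1,\dots,t_n\}$.
This symbol is nonzero, as its iterated residue shows, so all $g_\nu$ are nonzero.
Take $K$ and $a_1,\dots,a_n$ from Theorem~\ref{thm:sharp}, and consider the embedding
\[
\C(t_1,\dots,t_n)\longrightarrow L=K(\!(s_1)\!)\cdots(\!(s_n)\!),\qquad t_j\longmapsto a_js_j^p .
\]
The field $L$ is henselian for its valuation of rank $n$, whose residue field $K$ has characteristic zero.
A nonzero polynomial in the $t_j$ is therefore congruent modulo $L^{\times p}$ to its term of least valuation, hence to a monomial $a^I$.
The same holds for each $g_\nu$.
If $N>\binom{2n}{n}$, Theorem~\ref{thm:sharp} shows that $f$ is isotropic over $L$.
But $\{t_1,\dots,t_n\}=\{a_1,\dots,a_n\}$ is nonzero in $k_n(L)$ by (K3), a contradiction.
\end{proof}

\begin{theorem}
\label{thm:cd}
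Let $F$ be a $C_r$ field of characteristic different from $p$, where $r\geq2$.
If $a,b\geq0$ are integers with $9^a2^b>p^{r-2}$, then
\[
\cd_p(F)\leq3a+b+1 .
\]
In particular, $\cd_p(F)\leq\frac32(r-2)\log_3p+4$.
\end{theorem}

\begin{proof}
Put $n=3a+b+2$.
Algebraic extensions of $F$ are $C_r$ by the theorem of Lang and Nagata \cite{lang,nagata}.
We may thus replace $F$ with the fixed field of a Sylow $p$-subgroup of its absolute Galois group.
Then $\mu_p\subset F$, and it suffices to show that $H^n(F,\Z/p)=0$; see \cite[I.3.3, I.4.1]{serre}.
By the norm residue theorem \cite{voevodsky}, this group is isomorphic to $k_n(F)$.

Let $t_1,\dots,t_n\in F^\times$.
The reduced norm of the cyclic algebra $(t_1,t_2)$ of degree $p$ is a form of degree $p$ in $p^2$ variables which represents $1$.
If it is isotropic over $L$, then the algebra is split over $L$.
In that case $t_2$ is a norm from $L[T]/(T^p-t_1)$, and $\{t_1,t_2\}=0$ in $k_2(L)$; see \cite[Section 4.7]{gs}.
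Hence the reduced norm splits $\{t_1,t_2\}$.
Proposition~\ref{prop:nine} and Lemma~\ref{lem:values} now produce a form of degree $p$ in $9^a2^bp^2>p^r$ variables which splits $\{t_1,\dots,t_n\}$.
This form is isotropic over $F$, so the symbol vanishes.
Thus $k_n(F)=0$.

For the last assertion, take $b=0$ and $a=\lfloor\frac12(r-2)\log_3p\rfloor+1$.
\end{proof}

\begin{remark}
\label{remark:limit}
Taking $a=0$ recovers \eqref{equation:km}.
The upper bound in Theorem~\ref{thm:growth} limits any further improvement of this kind.
Suppose that $\langle g_1,\dots,g_N\rangle\otimes f$ splits $\{t_1,\dots,t_n\}$ over $\C(t_1,\dots,t_n)$, where $f$ is the reduced norm of an algebra of degree $p$.
Its diagonal subform $\sum g_\nu x_\nu^p$ also splits the symbol, so $N\leq\binom{2n}{n}<4^n$.
The form can therefore have more than $p^r$ variables only if
\[
n>\tfrac12(r-2)\log_2p .
\]
\end{remark}

\end{document}
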